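\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\lk}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Z}{\mathbb{Z}}

\title{Biautomatic groups, right-angled Artin groups, and recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recognition problem for right-angled Artin groups asks whether a given group is isomorphic to $A(\Gamma)$ for some graph $\Gamma$. Bridson showed that it is unsolvable for arbitrary finite presentations. In this article, we solve it for all biautomatic groups, together with the analogous problem for right-angled Coxeter groups. In particular, one can decide whether a compact nonpositively curved cube complex is homotopy equivalent to a Salvetti complex. The proof turns an obstruction due to Genevois, based on generation by centralisers, into a characterisation of right-angled Artin groups.
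\end{abstract}

\tableofcontents

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $V$ defines a \emph{right-angled Artin group}
$$A(\Gamma):=\langle V \mid uv=vu \text{ for every edge } \{u,v\} \rangle,$$
and a \emph{right-angled Coxeter group} $C(\Gamma)$, obtained from $A(\Gamma)$ by killing the squares of the generators. Simple as these presentations are, it is hard to tell whether a group given in some other way admits one. Braid groups of graphs were once expected to be right-angled Artin groups \cite{Ghr}, but many are not \cite{KKP}. Naik, Nanda, and Singh made the same conjecture for pure flat braid groups, and Genevois disproved it \cite{Flat}. Both are instances of the \emph{recognition problem}:

\begin{question}\label{q:Main}
Can one decide whether a given group is a right-angled Artin group? Whether it is a right-angled Coxeter group?
\end{question}

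\noindent
Day and Wade asked the first question for groups presented by commutators \cite[Question~1.2]{DW}, and Bridson proved that no algorithm exists for these \cite{Bri}. So some assumption on the input is needed. Positive answers are known for several explicit families: pure symmetric (outer) automorphism groups of right-angled Artin groups \cite{KP,DW}, graph braid groups on at least four strands \cite{KKP,KLP}, and Bestvina--Brady groups of two-dimensional complexes or of dually chordal graphs \cite{CR1,CR2}. For right-angled Coxeter groups, a method based on involutions is developed in \cite{CEPR}.

\medskip\noindent
The general results rely on hyperbolicity. Free groups can be recognised once the word problem is solved \cite{GW,Tou}, and the isomorphism problem is solvable for hyperbolic groups \cite{DGu} and for toral relatively hyperbolic groups \cite{DGr}. However, the only toral relatively hyperbolic right-angled Artin groups are the free products of free abelian groups. Beyond this setting, Fioravanti recently developed a shortening argument for compact special groups \cite{Fio}, but it is not constructive. To our knowledge, Question~\ref{q:Main} was open even for compact special groups, and even for finite-index subgroups of right-angled Coxeter groups.

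\medskip\noindent
We answer it for all biautomatic groups.

\begin{thm}\label{thm:Main}
There is an algorithm that, given a finite presentation of a biautomatic group $G$, decides whether $G$ is a right-angled Artin group and whether $G$ is a right-angled Coxeter group. When the answer is positive, it outputs the graph and an isomorphism.
\end{thm}

\noindent
No biautomatic structure has to be supplied. The theorem covers the groups from both conjectures above.

\begin{cor}\label{cor:Main}
There are algorithms that decide:
\begin{itemize}
\item[(i)] whether a compact connected nonpositively curved cube complex is homotopy equivalent to a Salvetti complex;
\item[(ii)] whether the braid group, or the pure braid group, of a finite connected graph on a given number of strands is a right-angled Artin group;
\item[(iii)] whether a finite-index subgroup of a finitely generated Coxeter group is a right-angled Artin group, or a right-angled Coxeter group.
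\end{itemize}
\end{cor}

\noindent
Our algorithm ends with an exhaustive search, and we give no bound on its running time. It also leaves two natural questions open.

\begin{question}
Can one decide whether a compact special group is virtually a right-angled Artin group? Whether two compact special groups are isomorphic?
\end{question}

\paragraph{About the proof of Theorem~\ref{thm:Main}.}
Say that a group $G$ is given \emph{with its centralisers} if we are given a finite presentation of $G$, a solution to its word problem, and an algorithm that computes, for every finite $S\subset G$, generators and a finite presentation of the centraliser $Z_G(S)$. What we prove is:

\begin{thm}\label{thm:General}
There is an algorithm that, given a group $G$ with its centralisers and a finite graph $\Gamma$, decides whether $G\simeq A(\Gamma)$ and whether $G\simeq C(\Gamma)$.
\end{thm}

\noindent
This also applies to CAT(0) groups, provided that a solution to the word problem and a bicombing constant are part of the input (Lemma~\ref{lem:Bicombing}).

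\medskip\noindent
The starting point is the obstruction from \cite[Section~4]{Flat}. There, Genevois considers the \emph{thick subgroup}, generated by those centralisers of elements that are not virtually abelian. A right-angled Artin group defined by a tree with at least three vertices equals its thick subgroup, while the pure flat braid group on seven strands is far from being generated in this way. We refine this test until it becomes sufficient. The group $A(\Gamma)$ is generated by the centralisers of the links of its vertices. Conversely, suppose that $G$ embeds into $A(\Gamma)$ and that its first homology has a basis taken from analogous centralisers. Under conditions that can be checked, we modify the embedding so that the image contains a conjugate of every vertex (Section~\ref{s:Marking}). The rotation subgroups used in \cite[Section~6]{Flat} then show that this image is a right-angled Artin group.

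\medskip\noindent
It remains to find these centralisers in $G$ by a procedure that stops even when $G$ is not isomorphic to $A(\Gamma)$. We solve equations in order to get a morphism $G\to A(\Gamma)$ that is bijective on first homology mod $2$, and we pull back the hyperplanes to tracks in a presentation complex of $G$. If $G\simeq A(\Gamma)$, a count of degrees shows that the subgroups we need are centralisers of stabilisers of tracks (Proposition~\ref{prop:Locate}). Combining equations with the word problem is an idea of Groves and Wilton \cite{GW}. Tracks are due to Dunwoody \cite{Dun}, and Touikan used them to detect splittings \cite{Tou}.

\section{Preliminaries on right-angled groups}

Throughout, $\Gamma$ is a finite graph with vertex set $V$, and $\Pi$ stands for either $A(\Gamma)$ or $C(\Gamma)$. We write $\lk(v)$ for the set of neighbours of $v$, $\deg(v)$ for its size, and $\st(v):=\lk(v)\cup\{v\}$. A subset $\Lambda\subset V$ generates a subgroup $\langle\Lambda\rangle\leq\Pi$. Homology is integral unless specified otherwise, and $\Z_2:=\Z/2\Z$. Thus $H_1(A(\Gamma))=\Z^V$ and $H_1(\Pi;\Z_2)=\Z_2^V$.

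\paragraph{Centralisers.}
We use the following consequences of \cite{Ser,Bar}. For every $\Lambda\subset V$,
\begin{equation}\label{eq:Cent}
Z_\Pi(\Lambda)=\langle w\in V \mid \Lambda\subset\st(w)\rangle .
\end{equation}
In $A(\Gamma)$, if $p,q\neq0$, then $Z(v^p)=Z(v)$ for every vertex $v$, and $Z(u^pv^q)=Z(u)\cap Z(v)$ for all adjacent vertices $u,v$.

\paragraph{Domination.}
Write $v\leq w$ when $\lk(v)\subset\st(w)$. This is the usual preorder on $V$, and its equivalence classes are called \emph{classes}. If $v$ belongs to the class $c$, set
$$\up v=\up c:=\{w\in V\mid v\leq w\}.$$
By (\ref{eq:Cent}), $\langle\up v\rangle$ is the centraliser of $\lk(v)$. A subset of $V$ is \emph{upward closed} if it contains $\up v$ whenever it contains $v$. A class $c$, or a vertex of $c$, is \emph{abelian} if the vertices of $\up c$ are pairwise adjacent, and \emph{branching} otherwise.

\begin{lemma}\label{lem:Branching}
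The vertices of a branching class $c$ are pairwise non-adjacent and have the same link, denoted by $\lk(c)$. This link is upward closed, and each of $\langle\lk(c)\rangle$ and $\langle\up c\rangle$ is the centraliser of the other.
\end{lemma}

\begin{proof}
Fix $v\in c$. There exists $w\in\up v\setminus\st(v)$. Otherwise, any two vertices $w,w'\in\up v\setminus\{v\}$ would satisfy $w'\in\lk(v)\subset\st(w)$, and $c$ would be abelian. Notice that $\lk(v)\subset\lk(w)$.

No neighbour $u$ of $v$ satisfies $u\leq v$, because $w\in\lk(u)\setminus\st(v)$. So the vertices of $c$ are pairwise non-adjacent, and therefore have the same link. If $u\in\lk(v)$ and $u\leq u'$, then $v\in\st(u')$ and $u'\neq v$, hence $u'\in\lk(v)$. The last assertion follows from (\ref{eq:Cent}) and from $\st(v)\cap\st(w)=\lk(v)$.
\end{proof}

\begin{lemma}\label{lem:Triangular}
For every $v\in V$, let $h_v\in\langle\up v\rangle\leq A(\Gamma)$. Assume that, for every class $c$, the group $\langle\up c\rangle$ is generated by $\{h_v\mid v\in c\}$ and $\up c\setminus c$. Then $v\mapsto h_v$ defines an automorphism $\theta$ of $A(\Gamma)$, and $\theta(\langle\Lambda\rangle)=\langle\Lambda\rangle$ for every upward closed $\Lambda$.
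\end{lemma}

\begin{proof}
Let $u,v$ be adjacent, and let $u\leq u'$ and $v\leq v'$. Then $u'\in\st(v)$. If $u'\in\lk(v)$, then $u'\in\st(v')$. If $u'=v$, then $u\leq v'$, and again $u'\in\lk(u)\subset\st(v')$. So $\langle\up u\rangle$ and $\langle\up v\rangle$ commute, and $\theta$ is a well-defined endomorphism. By descending induction on $c$, it maps $\langle\up c\rangle$ onto itself. Hence the same holds for every upward closed set, including $V$. Since $A(\Gamma)$ is Hopfian, $\theta$ is an automorphism.
\end{proof}

\paragraph{Finite $2$-quotients.}
The group $\Pi$ is residually a finite $2$-group. Indeed, the Tits representation embeds $C(\Gamma)$ into the level-$2$ congruence subgroup of $\mathrm{GL}(\Z^V)$, and $A(\Gamma)$ embeds into a right-angled Coxeter group \cite{DJ}.

\begin{definition}
A morphism $G\to\Pi$ is \emph{admissible} if it induces an isomorphism $H_1(G;\Z_2)\to H_1(\Pi;\Z_2)$.
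\end{definition}

\begin{lemma}\label{lem:Two}
The following assertions hold.
\begin{itemize}
\item[(i)] Every admissible endomorphism of $\Pi$ is injective.
\item[(ii)] If $K\leq P\leq\Pi$ and $K$ surjects onto $H_1(P;\Z_2)$, then $Z_\Pi(K)=Z_\Pi(P)$.
\item[(iii)] If $K\leq\Pi$ and $H_1(K;\Z_2)=0$, then $K$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\Pi_0:=\Pi$, and let $\Pi_{i+1}$ be generated by the squares of the elements of $\Pi_i$. These subgroups are preserved by all endomorphisms, their intersection is trivial, and each $\Pi/\Pi_i$ is a finite $2$-group. Recall that no proper subgroup of a finite $2$-group $Q$ surjects onto $H_1(Q;\Z_2)$.

Therefore, an admissible endomorphism is surjective, hence injective, on each $\Pi/\Pi_i$. In (ii), the groups $K$ and $P$ have the same image in each $\Pi/\Pi_i$, so an element commuting with $K$ commutes with $P$ modulo every $\Pi_i$. In (iii), $K$ has trivial image in each $\Pi/\Pi_i$.
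\end{proof}

\paragraph{Trees.}
Let $c$ be a single vertex or a branching class. Then $A(\Gamma)$ is a multiple HNN extension of $\langle V\setminus c\rangle$, whose stable letters are the vertices of $c$. Let $T_c$ be its Bass--Serre tree. The vertices of $T_c$ are the cosets $b\langle V\setminus c\rangle$. Its edges are the pairs $(b\langle\lk(c)\rangle,x)$ with $x\in c$, oriented from $b\langle V\setminus c\rangle$ to $bx\langle V\setminus c\rangle$.

Similarly, for $x\in V$, the group $C(\Gamma)$ acts with inversions on a tree $T_x$, whose edge $b\langle\st(x)\rangle$ connects the vertices $b\langle V\setminus\{x\}\rangle$ and $bx\langle V\setminus\{x\}\rangle$. In both cases, a path in the Cayley graph projects to a path in the tree, which can be computed.

When a group $H$ acts without inversions on a tree $T$, there is a natural epimorphism $H\to H_1(H\backslash T)$. It sends $h$ to the image of any path $[o,ho]$, and it kills the elements that fix a vertex.

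\paragraph{Equations.}
The next statement is a particular case of the decidability of equations with recognisable constraints, due to Diekert and Muscholl for $A(\Gamma)$ and to Diekert and Lohrey for graph products of free and finite groups.

\begin{thm}[\cite{DM,DL}]\label{thm:Equations}
Given $\Gamma$, a finite system of equations with constants in $\Pi$, and a prescribed class in $H_1(\Pi;\Z_2)$ for each unknown, one can decide whether there exists a solution in the prescribed classes.
\end{thm}

\noindent
A morphism $f$ from a finitely presented group $G$ to $\Pi$ is a solution to a finite system of equations. Whether it is admissible depends only on the classes of the unknowns, for which there are finitely many possibilities. So we can decide whether there exists an admissible $f$ satisfying finitely many additional equations, possibly with auxiliary unknowns. If it exists, we find one by enumeration.

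\section{Morphisms to right-angled groups}

This section contains the two results about admissible morphisms that are common to the Artin and Coxeter cases. The first shows what to do with conjugates of vertices. The second shows where to look for them.

\subsection{Rotation subgroups}

\begin{prop}\label{prop:Rotation}
Let $f:G\to\Pi$ be an injective admissible morphism whose image contains a conjugate of every vertex. Then there exists an admissible epimorphism $G\to\Pi$.
\end{prop}

\noindent
We use the geometry developed in \cite{QM}; see \cite[Section~6.1]{Flat} for a summary. Let $\mathrm{QM}$ be the Cayley graph of $\Pi$ with respect to all the non-trivial powers of vertices. It is a quasi-median graph whose maximal cliques are the cosets $b\langle v\rangle$. The hyperplane $J$ containing $b\langle v\rangle$ is labelled by $v$, and its rotative-stabiliser is generated by $r_J:=bvb^{-1}$. Transverse hyperplanes have adjacent labels. The components delimited by a hyperplane are its \emph{sectors}, and a non-empty intersection of sectors is gated. A hyperplane is \emph{tangent} to a gated subgraph $Y$ if it contains an edge with exactly one endpoint in $Y$.

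\begin{thm}[{\cite[Theorem~10.54]{QM}, \cite[Proposition~6.8]{Flat}}]\label{thm:PingPong}
Let $Y\subset\mathrm{QM}$ be a gated subgraph, $\mathcal{J}_0$ the set of its tangent hyperplanes, and $H\leq\Pi$ a subgroup containing $R:=\langle r_J\mid J\in\mathcal{J}_0\rangle$. Then $R$ is the graph product of the groups $\langle r_J\rangle$ over the transversality graph of $\mathcal{J}_0$, and $\langle R,\mathrm{stab}_H(Y)\rangle=R\rtimes\mathrm{stab}_H(Y)$.
\end{thm}

\noindent
For Coxeter groups, the structure of $R$ goes back to Deodhar and Dyer \cite{Deo,Dye}.

\begin{proof}[Proof of Proposition~\ref{prop:Rotation}]
Identify $G$ with its image. The set $\mathcal{J}$ of the hyperplanes $J$ satisfying $r_J\in G$ is $G$-invariant. Let $Y$ be the intersection of the sectors that contain $1$ and are delimited by hyperplanes of $\mathcal{J}$. Define $\mathcal{J}_0$ and $R$ as above. We have $\mathcal{J}_0\subset\mathcal{J}$, so $R\leq G$.

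Every $R$-orbit of vertices meets $Y$. Indeed, if $g\notin Y$, then a geodesic from $1$ to $g$ leaves $Y$ through an edge $\{b,bv^k\}$ of some $J\in\mathcal{J}_0$. Writing $g=bv^kb'$, we see that $r_J^{-k}g=bb'$ is closer to $1$ than $g$.

An element of $G$ lying in $Y$ stabilises $Y$, because $\mathcal{J}$ is $G$-invariant. Hence $G=R\rtimes K$ with $K:=\mathrm{stab}_G(Y)$. Moreover, every $J\in\mathcal{J}$ has an $R$-translate that contains an edge with an endpoint in $Y$. This translate belongs to $\mathcal{J}_0$, so $r_J\in R$. Thus $R$ contains a conjugate of every vertex, and surjects onto $H_1(G;\Z_2)$. It follows that $H_1(K;\Z_2)=0$, and $K$ is trivial by Lemma~\ref{lem:Two}(iii).

So $G=R$, and the $r_J$ with $J\in\mathcal{J}_0$ form a basis of $H_1(G;\Z_2)=\Z_2^V$. Hence every vertex labels exactly one hyperplane of $\mathcal{J}_0$. Sending $r_J$ to the label of $J$ defines the required epimorphism.
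\end{proof}

\subsection{Locating centralisers}

\begin{prop}\label{prop:Locate}
Given a finite presentation of a group $G$ and an admissible morphism $f:G\to\Pi$, one can compute a finite list $\mathcal{E}$ of finitely generated subgroups of $G$ with the following property. Suppose that $G$ is identified with $\Pi$ through some isomorphism. Then, for every $v\in V$, some conjugate $E$ of a member of $\mathcal{E}$ satisfies:
\begin{itemize}
\item in the Coxeter case, $E=\langle\st(v)\rangle$;
\item in the Artin case, $Z_G(E)=\langle\up v\rangle$, and moreover $E=\langle\lk(v)\rangle$ if $v$ is branching.
\end{itemize}
\end{prop}

\noindent
The computation stops whether or not $G$ is isomorphic to $\Pi$. The list comes from the following effective form of Dunwoody's construction.

\begin{lemma}\label{lem:Tracks}
Given a finite presentation of $G$, a morphism $f:G\to\Pi$, and $x\in V$, there exist a $G$-tree $T_x'$, possibly with inversions, and an $f$-equivariant map $T_x'\to T_x$ sending edges to edges. One can compute finite generating sets for finitely many subgroups representing all the conjugacy classes of edge-stabilisers of $T'_x$.
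\end{lemma}

\begin{proof}
Let $X$ be the presentation complex. For each generator $s$, fix a word representing $f(s)$, and mark one point on the edge $s$ for each letter $x^{\pm1}$ of this word. In the one-skeleton of the universal cover $\widetilde{X}$, each marked point determines an edge of $T_x$, and each component of the complement of the marked points determines a vertex. These assignments are equivariant.

The boundary of a $2$-cell gives a closed path in $T_x$. Deleting backtracks one at a time pairs up its marked points in a non-crossing way, so that paired points cross the same edge in opposite directions. Join paired points by disjoint arcs in the corresponding $2$-cell of $X$. The marked points and the arcs form a finite graph $\tau\subset X$, which we can construct.

The components of the preimage of $\tau$ in $\widetilde{X}$ are tracks. As $\widetilde{X}$ is simply connected, each of them separates it into two components, and the dual graph $T_x'$ is a tree \cite{Dun}. By the choice of the pairing, the assignments above are constant on each track and on each complementary region. This gives the map $T'_x\to T_x$. Up to conjugacy, the stabilisers of the tracks are the images in $G$ of the fundamental groups of the components of $\tau$.
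\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Locate}]
Let $\mathcal{E}$ be the union over $x\in V$ of the lists from Lemma~\ref{lem:Tracks}. Assume that $G=\Pi$. Then $f$ is injective by Lemma~\ref{lem:Two}(i). Its matrix on $\Z_2^V$ has non-zero determinant, so there is a permutation $\pi$ of $V$ such that $f(v)$ has odd exponent sum in $\pi(v)$ for every $v$.

Fix $v$ and set $x:=\pi(v)$. The element $f(v)$ fixes no vertex of $T_x$, so $v$ fixes no vertex of $T'_x$. We define an edge $e$ of $T'_x$, and a subgroup $K\leq Z_G(v)$ stabilising $e$, as follows.
\begin{itemize}
\item In the Coxeter case, $v$ inverts a unique edge $e$. Set $K:=Z_G(v)=\langle\st(v)\rangle$.
\item In the Artin case, there are no inversions, so $v$ is loxodromic. Its centraliser translates its axis through a non-zero morphism $\lambda:\langle\st(v)\rangle\to\Z$. Let $e$ be an edge of the axis, and set $K:=\ker\lambda$.
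\end{itemize}
Let $E$ be the stabiliser of $e$, and let $P\leq\Pi$ be the stabiliser of its image in $T_x$. Then $f(K)\leq f(E)\leq P$.

In the Coxeter case, the images of $K$ and $P$ in $\Z_2^V$ have dimensions $\deg(v)+1$ and $\deg(x)+1$. In the Artin case, the image of $K$ in $\Z^V$ is a direct summand of rank $\deg(v)$, so these dimensions are $\deg(v)$ and $\deg(x)$. Since $f$ is admissible, $\deg(v)\leq\deg(\pi(v))$ in both cases. Summing over $v$ shows that all these inequalities are equalities.

As $H_1(P;\Z_2)$ injects into $\Z_2^V$, it follows that $f(K)$ surjects onto $H_1(P;\Z_2)$. By Lemma~\ref{lem:Two}(ii), $f(v)$ commutes with $P$. Since $f$ is injective, $E\leq Z_G(v)$, and therefore $E=K$. This settles the Coxeter case. It also settles the Artin case when $\lambda$ vanishes on $\lk(v)$, for then $E=\langle\lk(v)\rangle$.

Finally, assume that $\lambda(u)\neq0$ for some $u\in\lk(v)$. Then $u$ and $v$ have the same axis, and every $w\in\lk(u)$ acts on it as a translation. So $[v,w]\in E\leq Z_G(v)$, which forces $w\in\st(v)$. Thus $u\leq v$, so that $\lk(v)$ is not upward closed, and $v$ is abelian by Lemma~\ref{lem:Branching}. In particular, $\langle\up v\rangle$ centralises $\langle\st(v)\rangle$, which contains $E$.

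Conversely, let $g\in Z_G(E)$. It commutes with $w^{\lambda(v)}v^{-\lambda(w)}$ for every $w\in\lk(v)$. Taking $w=u$ shows that $g$ commutes with $v$. So it commutes with $w^{\lambda(v)}$, hence with $w$, for every $w\in\lk(v)$. In other words, $g\in\langle\up v\rangle$.
\end{proof}

\section{A characterisation of right-angled Artin groups}\label{s:Marking}

In this section, we write $A:=A(\Gamma)$. Our goal is to show that $A$ is characterised by the following form of generation by centralisers.

\begin{definition}
A \emph{$\Gamma$-marking} of a group $G$ consists of an admissible morphism $f:G\to A$ and, for every class $c$, of a subgroup $E_c\leq G$, an element $a_c\in A$, and elements $g_v\in D_c:=Z_G(E_c)$ indexed by $v\in c$, such that:
\begin{description}
\item[(Basis)] $H_1(G)$ is free abelian with basis $(g_v)_{v\in V}$;
\item[(Abelian classes)] if $c$ is abelian, then $f(g_v)=a_cva_c^{-1}$ for every $v\in c$;
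\item[(Branching classes)] if $c$ is branching, then $H_1(D_c)\to H_1(G)$ is injective and
$$f(E_c)\leq a_c\langle\lk(c)\rangle a_c^{-1},\qquad f(D_c)\leq a_c\langle\up c\rangle a_c^{-1}.$$
\end{description}
\end{definition}

\begin{thm}\label{thm:Char}
A group $G$ is isomorphic to $A$ if and only if it has a $\Gamma$-marking and every admissible morphism $G\to A$ is injective.
\end{thm}

\noindent
The elements $g_v$ need not generate $G$. For instance, when $\Gamma$ has no edges and at least two vertices, they can be any lifts of a basis of $H_1(G)$. In that case, the Nielsen--Schreier theorem produces a basis of $G$ from a maximal subtree in a graph. We do the same for each branching class.

\medskip\noindent
In the next two lemmas, we fix a $\Gamma$-marking whose morphism $f$ is injective, and we regard $G$ as a subgroup of $A$. The map $H_1(G)\to\Z^V$ has odd determinant, so it is injective. Each $g_v$ is conjugate into $\langle\up v\rangle$. Hence the matrix of this map in the basis $(g_v)$ is block triangular, with one non-singular diagonal block for each class.

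For a branching class $c$, let $S_c\subset T_c$ be the subtree onto which the coset $a_c\langle\up c\cup\lk(c)\rangle$ projects. It is $D_c$-invariant.

\begin{lemma}\label{lem:Graph}
For every branching class $c$, the graph $D_c\backslash S_c$ has first Betti number $|c|$, and the map $D_c\backslash S_c\to G\backslash T_c$ is injective on edges.
\end{lemma}

\begin{proof}
Set $a:=a_c$, $D:=D_c$, $\Lambda:=\lk(c)$, $U:=\up c$, and
$$L:=G\cap a\langle\Lambda\rangle a^{-1},\qquad N:=G\cap a\langle U\cup\Lambda\rangle a^{-1}.$$
The subgroup $G\cap a\langle U\rangle a^{-1}$ contains $D$ and centralises $E_c$, so it equals $D$. Since $\langle U\rangle$ and $\langle\Lambda\rangle$ commute, $D$ and $L$ are normal in $N$.

The edges of $S_c$ are the pairs $(ab\langle\Lambda\rangle,x)$ with $b\in\langle U\cup\Lambda\rangle$ and $x\in c$. All of them have stabiliser $L$ in $G$, and an element of $G$ sending one of them to another lies in $N$. So the graph $\Theta:=N\backslash S_c$ maps to $G\backslash T_c$ injectively on edges, and therefore injectively on first homology.

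\begin{claim}\label{claim:Rank}
The images of the $g_x$, $x\in c$, form a basis of $H_1(\Theta)$.
\end{claim}

\noindent
The set $U\cup\Lambda$ is upward closed, so the $g_w$ with $w\in U\cup\Lambda$ span $\mathbb{Q}^{U\cup\Lambda}$. As they are part of a basis of $H_1(G)$, the class of every element of $N$ is an integral combination of them. If $w\in(U\cup\Lambda)\setminus c$, then $\up w$ is disjoint from $c$, so $g_w$ fixes a vertex of $T_c$. Hence the image of $N$ in $H_1(G\backslash T_c)$, which is $H_1(\Theta)$, is generated by the $g_x$ with $x\in c$. These elements are independent in $H_1(A\backslash T_c)=\Z^c$, since the diagonal block indexed by $c$ is non-singular. This proves Claim~\ref{claim:Rank}.

\medskip\noindent
It remains to show that $\Theta':=D\backslash S_c$ coincides with $\Theta$. The group $Q:=N/DL$ acts on $\Theta'$ with quotient $\Theta$. This action preserves the orientations of the edges and is free on edges.

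Because $H_1(D)$ injects into $H_1(G)$, the action of $N$ on $H_1(D)$ by conjugation is trivial. So $Q$ acts trivially on the quotient $H_1(\Theta')$ of $H_1(D)$. In other words, every $1$-cycle of $\Theta'$ is a $Q$-invariant chain. By Claim~\ref{claim:Rank}, the map $H_1(\Theta')\to H_1(\Theta)\simeq\Z^{|c|}$ is onto. In particular, $\Theta'$ carries a non-zero cycle, and since its support is finite, $Q$ is finite. The image in $\Theta$ of a $Q$-invariant cycle is divisible by $|Q|$. Surjectivity now forces $|Q|=1$.
\end{proof}

\noindent
The next construction reads a word from the hyperplanes crossed by a path, as in the work of Haglund and Wise \cite{HW}, except that some hyperplanes are ignored.

\begin{lemma}\label{lem:Relabel}
There exists a morphism $G\to A$ whose image contains a conjugate of every vertex.
\end{lemma}

\begin{proof}
Let $c$ be a branching class, and fix a maximal subtree of $D_c\backslash S_c$. By Lemma~\ref{lem:Graph}, it misses exactly $|c|$ edges, and these edges determine distinct $G$-orbits of edges in $T_c$. Colour these orbits bijectively by the vertices of $c$, and leave the other edges of $T_c$ uncoloured. By the same lemma, the edges of $S_c$ lying over the maximal subtree are uncoloured.

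Set $o:=a_c\langle V\setminus c\rangle\in S_c$, and fix $x\in c$. In $D_c\backslash S_c$, take a loop based at the image of $o$ that crosses the edge coloured $x$ once, positively, and otherwise stays in the maximal subtree. It lifts to a path in $S_c$ from $o$ to $t_xo$, for some $t_x\in D_c$. So the geodesic $[o,t_xo]$ contains exactly one coloured edge, which has colour $x$ and is crossed positively.

Now assign a new label to each oriented edge $(b,by)$, $y\in V$, of the Cayley graph of $A$:
\begin{itemize}
\item if $y$ is abelian, the new label is $y$;
\item if $y$ lies in a branching class $c$, the new label is the colour of the edge $(b\langle\lk(c)\rangle,y)$ of $T_c$, or $1$ if this edge is uncoloured.
\end{itemize}
The new label is either $1$ or a vertex with the same link as $y$. Thus, in a commutation square, opposite sides have the same label and consecutive sides have commuting labels. The product $\phi(b)\in A$ of the labels along a path from $1$ to $b$, with inverses for the edges crossed negatively, therefore depends only on $b$. The labelling is $G$-invariant, so
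$$\phi(gb)=\phi(g)\phi(b)\quad\text{for all } g\in G,\ b\in A.$$
In particular, $\phi$ restricts to a morphism $G\to A$.

If $v$ lies in an abelian class $c$, then $\phi(g_v)\phi(a_c)=\phi(a_cv)=\phi(a_c)v$. So $\phi(g_v)$ is conjugate to $v$. Set $h_v:=v$.

If $x$ lies in a branching class $c$, write $a_c^{-1}t_xa_c$ as a word of minimal length over $\up c$. This word labels a path from $a_c$ to $t_xa_c$. A backtrack in its projection to $T_c$ would give a subword $y^{\pm1}\omega y^{\mp1}$ with $y\in c$ and $\omega\in\langle\lk(c)\rangle$, contradicting minimality. So the projection is the geodesic $[o,t_xo]$. Since $\up c\setminus c$ is a union of classes, the product of the new labels along our path has the form
$$h_x:=\alpha_x\,x\,\beta_x\quad\text{with }\alpha_x,\beta_x\in\langle\up c\setminus c\rangle.$$
We have $\phi(t_x)\phi(a_c)=\phi(a_c)h_x$, so $\phi(t_x)$ is conjugate to $h_x$.

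By Lemma~\ref{lem:Triangular}, $v\mapsto h_v$ defines an automorphism $\theta$ of $A$. The restriction of $\theta^{-1}\circ\phi$ to $G$ is the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Char}]
The group $A$ has a $\Gamma$-marking, given by $f=\mathrm{id}$, $a_c=1$, $g_v=v$, and $E_c=\langle\lk(u)\rangle$ for some $u\in c$. Its admissible endomorphisms are injective by Lemma~\ref{lem:Two}(i).

Conversely, assume that $G$ satisfies both conditions. The morphism given by Lemma~\ref{lem:Relabel} maps $H_1(G;\Z_2)\simeq\Z_2^V$ onto $H_1(A;\Z_2)$. So it is admissible, hence injective. Proposition~\ref{prop:Rotation} then yields an admissible epimorphism $G\to A$, which is injective as well.
\end{proof}

\section{Right-angled groups are recognisable}

We now prove Theorem~\ref{thm:General}. The main step is to show that a marking can be searched for among finitely many candidates.

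\begin{prop}\label{prop:Search}
There is an algorithm that, given a group $G$ with its centralisers and a finite graph $\Gamma$, either outputs a $\Gamma$-marking of $G$ or correctly reports that $G\not\simeq A(\Gamma)$.
\end{prop}

\begin{proof}
Using Theorem~\ref{thm:Equations}, look for an admissible morphism $G\to A(\Gamma)$. If there is none, then $G\not\simeq A(\Gamma)$. Otherwise, compute the list $\mathcal{E}$ of Proposition~\ref{prop:Locate}. For each of the finitely many ways to assign a subgroup $E_c\in\mathcal{E}$ to every class $c$, perform the following steps, and discard the assignment as soon as one of them fails.
\begin{enumerate}
\item Compute presentations of the groups $D_c:=Z_G(E_c)$. Check that $H_1(D_c)\to H_1(G)$ is injective for every branching class $c$.
\item For each class $c$, let $M_c\leq H_1(G)$ be generated by the images of the $D_{c'}$ with $c'>c$. Check that the image of $D_c$ in $H_1(G)/M_c$ is free abelian of rank $|c|$, and choose elements $g_v\in D_c$, $v\in c$, that map to a basis of it. Check that $(g_v)_{v\in V}$ is a basis of $H_1(G)$.
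\item Look for a new admissible morphism $f$ and for elements $a_c$ that complete these data to a $\Gamma$-marking.
\end{enumerate}
The checks in the first two steps are linear algebra over $\Z$. The third step is covered by Theorem~\ref{thm:Equations}. Indeed, for a branching class $c$, Lemma~\ref{lem:Branching} shows that membership in $\langle\lk(c)\rangle$ or in $\langle\up c\rangle$ amounts to finitely many commutation relations, and it suffices to impose them on the generators of $E_c$ and $D_c$. If every assignment is discarded, report that $G\not\simeq A(\Gamma)$.

We have to show that some assignment survives when $G=A(\Gamma)$. By Proposition~\ref{prop:Locate}, there exist an assignment and elements $b_c\in G$ such that $D_c=b_c\langle\up c\rangle b_c^{-1}$ for every class, and $E_c=b_c\langle\lk(c)\rangle b_c^{-1}$ for every branching class. It passes the first step. We have $M_c=\Z^{\up c\setminus c}$, so the chosen elements $g_v$, $v\in c$, project to a basis of $\Z^c$. Hence the assignment passes the second step, whatever choices are made there.

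Set $h_v:=b_c^{-1}g_vb_c$ if $v$ lies in an abelian class $c$, and $h_v:=v$ otherwise. Since $\langle\up c\rangle$ is free abelian for an abelian class $c$, Lemma~\ref{lem:Triangular} applies and gives an automorphism $\theta:v\mapsto h_v$. For every branching class $c$, it preserves $\langle\up c\rangle$ and $\langle\lk(c)\rangle$, because both sets are upward closed. Therefore, $f:=\theta^{-1}$ and $a_c:=f(b_c)$ solve the system of the third step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
In each case, we first run a terminating procedure that either proves $G\not\simeq\Pi$ or establishes the implication
\begin{equation}\label{eq:Imp}
\text{every admissible morphism $G\to\Pi$ is injective}\ \Longrightarrow\ G\simeq\Pi.
\end{equation}
For $\Pi=A(\Gamma)$, this is given by Proposition~\ref{prop:Search} and Theorem~\ref{thm:Char}.

For $\Pi=C(\Gamma)$, look for an admissible morphism. If there is none, then $G\not\simeq\Pi$. Otherwise, compute the list $\mathcal{E}$ and, for each $E\in\mathcal{E}$, generators $z_1,\ldots,z_r$ of $Z_G(E)$. Let $I\subset G$ be the finite set of all the products $z_1^{\epsilon_1}\cdots z_r^{\epsilon_r}$, $\epsilon_i\in\{0,1\}$, obtained in this way. By (\ref{eq:Cent}), the centraliser of $\st(v)$ in $C(\Gamma)$ is an elementary abelian $2$-group containing $v$. So, if $G=\Pi$, Proposition~\ref{prop:Locate} shows that $I$ contains a conjugate of every vertex. Using Theorem~\ref{thm:Equations}, decide whether there exist elements $g_v\in I$ and an admissible morphism $f$ such that $f(g_v)$ is conjugate to $v$ for every $v\in V$. If not, then $G\not\simeq\Pi$. If so, then (\ref{eq:Imp}) holds by Proposition~\ref{prop:Rotation}.

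Once (\ref{eq:Imp}) is established, run two searches in parallel. The first enumerates Tietze transformations, and stops when it finds an isomorphism $G\to\Pi$. The second enumerates the pairs $(f,g)$, where $f:G\to\Pi$ is admissible and $g\in G$. Using the word problems in $G$ and $\Pi$, it stops when $g\neq1$ and $f(g)=1$. In that case, $G\not\simeq\Pi$ by Lemma~\ref{lem:Two}(i). By (\ref{eq:Imp}), one of the two searches stops.
\end{proof}

\section{Groups with computable centralisers}

In order to deduce Theorem~\ref{thm:Main}, we have to compute centralisers in biautomatic groups. The argument below is the classical one for the quasiconvexity of centralisers \cite{GS,AB}. We include it to make the constants explicit.

\begin{definition}
Let $G$ be a group with a finite generating set, and let $k\geq1$. A \emph{$k$-bicombing} assigns to each $g\in G$ a path $\sigma_g:\mathbb{N}\to G$, with steps of length at most one, that starts at $1$ and is eventually equal to $g$, such that
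$$d\left(a\sigma_g(t),\sigma_{agb}(t)\right)\leq k(|a|+|b|)\quad\text{for all } a,b,g\in G \text{ and } t\in\mathbb{N}.$$
\end{definition}

\noindent
It suffices to check the inequality when $|a|+|b|=1$. Biautomatic groups and CAT(0) groups admit such bicombings \cite{AB}.

\begin{lemma}\label{lem:Bicombing}
Given a solution to the word problem in $G$, an integer $k$ such that $G$ has a $k$-bicombing, and a finite subset $S\subset G$, one can compute generators and a finite presentation of $Z:=Z_G(S)$.
\end{lemma}

\begin{proof}
Let $\ell$ bound the lengths of the elements of $S$. Let $B(r)$ denote the ball of radius $r$, and set $\rho:=|B(2k\ell)|^{|S|}$. For $z\in Z$ and $s\in S$, we have $szs^{-1}=z$, hence $\sigma_z(t)^{-1}s\sigma_z(t)\in B(2k\ell)$ for every $t$.

Consider the graph with vertex set $B(2k\ell)^S$ whose edges correspond to simultaneous conjugation by a generator. The path $\sigma_z$ connects the tuple $(s)_{s\in S}$ to the tuple $(\sigma_z(t)^{-1}s\sigma_z(t))_{s\in S}$ in this graph. A shortest such path gives an element $h$ with $|h|\leq\rho$ and $\sigma_z(t)h^{-1}\in Z$. So we can choose $\tau_z(t)\in Z$ within distance $\rho$ of $\sigma_z(t)$, with $\tau_z(0)=1$ and $\tau_z(t)=z$ for large $t$. Consequently, $Y:=Z\cap B(2\rho+1)$ generates $Z$, and
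$$d(\tau_z(t),\tau_{zy}(t))\leq M:=2\rho+k(2\rho+1)\quad\text{for all } z\in Z,\ y\in Y,\ t\in\mathbb{N}.$$
For each $z\in Z\cap B(M)$, find a word $w_z$ over $Y$ that represents it, with $w_y=y$ for $y\in Y$. Take the relations $w_1=1$ and $w_{z_1}w_{z_2}=w_{z_3}w_{z_4}$ whenever $z_1z_2=z_3z_4$. All of this can be computed from the word problem.

Let $u_z$ be the word over $Y$ read along $\tau_z$. The ladder between $\tau_z$ and $\tau_{zy}$ shows that our relations imply $u_zy=u_{zy}$. They also identify the letter $y^{-1}\in Y$ with the inverse of $y$. So they imply $u_1w=u_1$ for every word $w$ that is trivial in $Z$. Hence they present $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
From a finite presentation of $G$, one can enumerate the automatic structures with uniqueness on $G$, and any one of them solves the word problem \cite[Chapters~2 and~5]{ECH}. Fix such a language $\mathcal{L}$, an integer $k$, and $a,b\in G$ with $|a|+|b|=1$. Consider the pairs $(w,w')\in\mathcal{L}^2$ such that $w'=awb$ in $G$ and such that the paths $a\cdot w$ and $w'$ stay $k$-close. They are recognised by a synchronous automaton, which can be built from $\mathcal{L}$ and the ball $B(k)$. So we can test whether every $w\in\mathcal{L}$ is the first term of such a pair.

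Since $G$ is biautomatic, we eventually find $\mathcal{L}$ and $k$ that pass this test for all $a,b$. They define a $k$-bicombing, so $G$ is given with its centralisers by Lemma~\ref{lem:Bicombing}. It remains to apply Theorem~\ref{thm:General} to the finitely many graphs with $\dim H_1(G;\Z_2)$ vertices. When the answer is positive, the final search in its proof provides the isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main}]
A compact nonpositively curved cube complex is aspherical, and its fundamental group is biautomatic \cite{NR}. This gives (i). Braid groups and pure braid groups of finite graphs are fundamental groups of explicit such complexes \cite{Abr}, which gives (ii). Coxeter groups are biautomatic \cite{OP}, hence so are their finite-index subgroups, whose presentations are computed by the Reidemeister--Schreier method. This gives (iii).
\end{proof}

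\addcontentsline{toc}{section}{References}
{\footnotesize
\begin{thebibliography}{CEPR16}

\bibitem[AB95]{AB} J. Alonso and M. Bridson. Semihyperbolic groups. \emph{Proc. London Math. Soc.} 70 (1995).

\bibitem[Abr00]{Abr} A. Abrams. \emph{Configuration spaces and braid groups of graphs}. PhD thesis, University of California, Berkeley, 2000.

\bibitem[Bar07]{Bar} D. Barkauskas. Centralizers in graph products of groups. \emph{J. Algebra} 312 (2007).

\bibitem[Bri20]{Bri} M. Bridson. On the recognition of right-angled Artin groups. \emph{Glasg. Math. J.} 62 (2020). arXiv:1905.02566.

\bibitem[CEPR16]{CEPR} C. Cunningham, A. Eisenberg, A. Piggott, and K. Ruane. Recognizing right-angled Coxeter groups using involutions. \emph{Pacific J. Math.} 284 (2016).

\bibitem[CR22]{CR1} Y.-C. Chang and L. Ruffoni. A graphical description of the BNS-invariants of Bestvina--Brady groups and the RAAG recognition problem. arXiv:2212.06901.

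\bibitem[CR26]{CR2} Y.-C. Chang and L. Ruffoni. Matroids and isomorphism problems for Bestvina--Brady groups. arXiv:2609.16345.

\bibitem[Deo89]{Deo} V. Deodhar. A note on subgroups generated by reflections in Coxeter groups. \emph{Arch. Math.} 53 (1989).

\bibitem[DG08]{DGr} F. Dahmani and D. Groves. The isomorphism problem for toral relatively hyperbolic groups. \emph{Publ. Math. IH\'ES} 107 (2008).

\bibitem[DG11]{DGu} F. Dahmani and V. Guirardel. The isomorphism problem for all hyperbolic groups. \emph{Geom. Funct. Anal.} 21 (2011).

\bibitem[DJ00]{DJ} M. Davis and T. Januszkiewicz. Right-angled Artin groups are commensurable with right-angled Coxeter groups. \emph{J. Pure Appl. Algebra} 153 (2000).

\bibitem[DL04]{DL} V. Diekert and M. Lohrey. Existential and positive theories of equations in graph products. \emph{Theory Comput. Syst.} 37 (2004).

\bibitem[DM06]{DM} V. Diekert and A. Muscholl. Solvability of equations in graph groups is decidable. \emph{Internat. J. Algebra Comput.} 16 (2006).

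\bibitem[Dun85]{Dun} M. Dunwoody. The accessibility of finitely presented groups. \emph{Invent. Math.} 81 (1985).

\bibitem[DW18]{DW} M. Day and R. Wade. Subspace arrangements, BNS invariants, and pure symmetric outer automorphisms of right-angled Artin groups. \emph{Groups Geom. Dyn.} 12 (2018).

\bibitem[Dye90]{Dye} M. Dyer. Reflection subgroups of Coxeter systems. \emph{J. Algebra} 135 (1990).

\bibitem[ECH$^+$92]{ECH} D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, and W. Thurston. \emph{Word processing in groups}. Jones and Bartlett, 1992.

\bibitem[Fio26]{Fio} E. Fioravanti. Generators for automorphisms of special groups. arXiv:2601.22789.

\bibitem[Gen17]{QM} A. Genevois. \emph{Cubical-like geometry of quasi-median graphs and applications to geometric group theory}. PhD thesis, arXiv:1712.01618.

\bibitem[Gen25]{Flat} A. Genevois. Flat braid groups, right-angled Artin groups, and commensurability. arXiv:2502.17917.

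\bibitem[Ghr01]{Ghr} R. Ghrist. Configuration spaces and braid groups on graphs in robotics. In \emph{Knots, braids, and mapping class groups}, AMS/IP Stud. Adv. Math. 24, 2001.

\bibitem[GS91]{GS} S. Gersten and H. Short. Rational subgroups of biautomatic groups. \emph{Ann. of Math.} 134 (1991).

\bibitem[GW09]{GW} D. Groves and H. Wilton. Enumerating limit groups. \emph{Groups Geom. Dyn.} 3 (2009).

\bibitem[HW08]{HW} F. Haglund and D. Wise. Special cube complexes. \emph{Geom. Funct. Anal.} 17 (2008).

\bibitem[KKP12]{KKP} J. H. Kim, K. H. Ko, and H. W. Park. Graph braid groups and right-angled Artin groups. \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem[KLP16]{KLP} K. H. Ko, J. H. La, and H. W. Park. Graph 4-braid groups and Massey products. \emph{Topology Appl.} 197 (2016).

\bibitem[KP14]{KP} N. Koban and A. Piggott. The Bieri--Neumann--Strebel invariant of the pure symmetric automorphisms of a right-angled Artin group. \emph{Illinois J. Math.} 58 (2014).

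\bibitem[NR98]{NR} G. Niblo and L. Reeves. The geometry of cube complexes and the complexity of their fundamental groups. \emph{Topology} 37 (1998).

\bibitem[OP22]{OP} D. Osajda and P. Przytycki. Coxeter groups are biautomatic. arXiv:2206.07804.

\bibitem[Ser89]{Ser} H. Servatius. Automorphisms of graph groups. \emph{J. Algebra} 126 (1989).

\bibitem[Tou18]{Tou} N. Touikan. Detecting geometric splittings in finitely presented groups. \emph{Trans. Amer. Math. Soc.} 370 (2018).

\end{thebibliography}}

\end{document}
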